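\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,bm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\setenumerate{label={\rm(\alph*)}}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sy}{\mathbb S}
\newcommand{\BD}{\mathrm{BD}}
\newcommand{\E}{\mathrm E}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\ww}{\mathbf w}
\newcommand{\bb}{\mathbf b}
\newcommand{\RR}{\mathbf R}
\newcommand{\Sg}{\bm\Sigma}
\newcommand{\F}{\mathscr F}
\newcommand{\G}{\mathscr G}
\newcommand{\Q}{\mathcal Q}
\newcommand{\dd}{\,\mathrm d}
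\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\Lw}{L^1_{\mathrm w^*}}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[The coupled Hibler system in the singular limit]{Global solutions of the coupled Hibler system in the singular limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Hibler's momentum balance for sea ice, coupled to diffusive balance laws for the ice thickness and compactness, has a solution on every time interval for arbitrarily large data. The stress is the unregularized plastic one, mass and strength depend on the unknowns, and the ocean drag is quadratic. The convective acceleration is neglected. Earlier existence results for the plastic stress concern the momentum balance alone, with given coefficients. Our solutions satisfy the flow rule and a local energy identity, and at positive times the thickness is bounded and bounded away from zero. The main step is a weighted energy estimate which shows that the velocity, although only of bounded deformation, is a form-bounded drift.
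\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Hibler's model}
In the model of Hibler \cite{Hib}, an ice cover is a two-dimensional plastic continuum whose inertia and strength depend on how much ice is present. Let $\Omega\subset\R^2$ be a bounded Lipschitz domain, let $T>0$ and put $\Omega_T=(0,T)\times\Omega$. The unknowns are the velocity $\uu$, the mean thickness $h>0$ and the compactness $a\in[0,1]$. As in \cite{DGH,Sch} we omit the convective acceleration, so that the momentum balance is
\begin{equation}\label{eq:mom}
m\,\partial_t\uu=\di\bm\sigma-mc_{\rm cor}\uu^\perp-mg\nabla H+\bm\tau_{\rm atm}+\bm\tau_{\rm ocean}(\uu).
\end{equation}
On the right are the internal stress, the Coriolis force, the tilt of the sea surface, the wind stress and the drag
\[
\bm\tau_{\rm ocean}(\uu)=c_{\rm ocean}|\mathbf U-\uu|R_\vartheta(\mathbf U-\uu),\qquad c_{\rm ocean}>0,
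\]
where $\mathbf U$ is the ocean current and $R_\vartheta$ is the rotation by an angle $|\vartheta|<\pi/2$. The stress $\bm\sigma$, described in Section \ref{sec:stress}, is proportional to the ice strength $P$ and is homogeneous of degree zero in the strain rate. Mass and strength are given by
\begin{equation}\label{eq:mP}
m=\rho_{\rm ice}h,\qquad P=P^*h\,\mathrm e^{-C^*(1-a)}
\end{equation}
with positive constants $\rho_{\rm ice},P^*,C^*$. They evolve through
\begin{equation}\label{eq:ha}
\begin{aligned}
\partial_th+\di(h\uu)&=d_h\Delta h+S_h,\\
\partial_ta+\di(a\uu)&=d_a\Delta a+S_a-\lambda,\qquad a\le1,\quad\lambda\ge0,\quad\lambda(1-a)=0.
\end{aligned}
\end{equation}
Here $S_h,S_a$ are thermodynamic sources, and $d_h,d_a>0$ are arbitrary diffusivities as in \cite{BDHH}. The multiplier $\lambda$ expresses Hibler's rule that fully compact ice responds to convergence by ridging. On $\partial\Omega$ we impose $\uu=0$, in the relaxed sense usual in plasticity, and no-flux conditions for $h$ and $a$.

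\subsection{Main results, earlier work and outline of the paper}
The existence theory for Hibler's model has two branches. The first treats the coupled system, including convection, with a \emph{regularized} stress. Brandt, Disser, Haller-Dintelmann and Hieber \cite{BDHH} obtained local strong solutions, and global ones near constant equilibria. Local strong solutions without diffusion are due to Liu, Thomas and Titi \cite{LTT} and to Brandt \cite{Bra}.

The second branch is global in time, but treats \eqref{eq:mom} with \emph{given} $m$ and $P$. Dingel and Disser \cite{DD} work with cut-offs in the strain rate. Denk, Gmeineder and Hieber \cite[Thm.~5.2]{DGH} reached the \emph{singular limit}, that is, the unregularized stress. They assume constant mass and strength, a drag cut off to sublinear growth, and compactly supported initial velocities of bounded deformation. Schneider \cite{Sch} admits the quadratic drag and time-dependent, possibly vanishing coefficients, under a one-sided growth condition on the mass. Both papers leave the coupling to $h$ and $a$ open. We also mention \cite{LTT2} for a one-dimensional plastic limit with convection, and \cite{BLTT} for a regularized elastic-viscous-plastic model with constant $h$ and $a$.

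We solve the coupled problem in the singular limit. Precise statements are in Section \ref{sec:def}.
\begin{itemize}
\item \textbf{Main result} (Theorem \ref{thm:main}). \emph{Suppose that the forcing is bounded and that the sources cannot melt the ice completely. Let $\uu_0,h_0\in L^2$, $h_0>0$, $1/h_0\in L^1$ and $0\le a_0\le1$. Then, for every $T>0$, the system \eqref{eq:mom}--\eqref{eq:ha} with the unregularized stress has a variational solution, and $M^{-1}t^{16}\le h(t,\cdot)\le Mt^{-16}$ for some constant $M$. The same holds for the usual regularized stresses, and the corresponding solutions subconverge to a solution of the plastic problem.}
\end{itemize}
To our knowledge, global existence for large data is new for the coupled system even with a regularized stress. Three points deserve comment.

\smallskip
(i) \textbf{Rough coefficients.} The coefficients produced by \eqref{eq:ha} are a priori only in $L^2(0,T;H^1)$. Neither continuity in space nor a one-sided bound on $\partial_tm$ is available. Section \ref{sec:relax} develops the relaxed energies for such coefficients.

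(ii) \textbf{The velocity as a drift.} The energy controls $\uu$ in $L^\infty(0,T;L^2)$ and in $L^1(0,T;\BD)$. In the plane, the first space is critical for \eqref{eq:ha}, and the second gives no extra integrability. The usual routes to higher integrability are obstructed by the symmetric gradient \cite[Rems.~5.14, 5.15]{DGH}. We show instead that $|\uu(t)|^2$ is small relative to the Dirichlet form, see \eqref{eq:form}. This is enough to bound $h$ and $1/h$.

(iii) \textbf{Notion of solution.} Our solutions come with a bounded specific stress $\bm\sigma/m$, obey the flow rule almost everywhere and satisfy a local energy identity. They also satisfy an evolutionary variational inequality of the kind used in \cite{LT,DGH}.

\smallskip
The diffusion in \eqref{eq:ha} is essential for our proof, and we do not prove uniqueness; see Remark \ref{rem:limits}. Section \ref{sec:model} fixes the hypotheses and explains the strategy. Sections \ref{sec:prelim} and \ref{sec:relax} provide the tools, and Section \ref{sec:main} contains the existence proof.

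\section{On the coupled system and the modelling of stresses}\label{sec:model}
\subsection{Stresses and potentials}\label{sec:stress}
Let $\Sy$ be the space of symmetric $2\times2$ matrices, $z^D$ the trace-free part of $z\in\Sy$, and $\varepsilon(\uu)$ the symmetric gradient. With the axis ratio $e>0$ of the yield ellipse, put
\[
\triangle(z)=\big((\tr z)^2+2e^{-2}|z^D|^2\big)^{1/2},\qquad W_{\rm H}(z)=\tfrac12\big(\triangle(z)-\tr z\big)\ge0 .
\]
Hibler's law is $\bm\sigma\in P\,\partial W_{\rm H}(\varepsilon(\uu))$. Where $z=\varepsilon(\uu)\ne0$, this reads
\[
\bm\sigma=\frac{P}{2\triangle(z)}\Big(\frac2{e^2}z^D+(\tr z)I\Big)-\frac P2I .
\]
The usual regularizations replace $\triangle$ in $W_{\rm H}$ by $\sqrt{\mu^2+\triangle^2}-\mu$, or by the function equal to $\triangle^2/(2\mu)$ for $\triangle\le\mu$ and to $\triangle-\mu/2$ otherwise. Both change $W_{\rm H}$ by at most $\mu$. We work with a general potential $W$ which covers all these cases.

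\subsection{The momentum balance per unit mass}
Following \cite[\S6]{DGH}, we divide \eqref{eq:mom} by $m$. By \eqref{eq:mP}, the ratio $P/m=p(a)$ does not depend on $h$. In terms of the specific stress $\Sg=\bm\sigma/m$ we obtain
\begin{equation}\label{eq:spec}
\partial_t\uu=\di\Sg+\RR,\qquad\Sg\in p(a)\,\partial W(\varepsilon(\uu)),
\end{equation}
where
\begin{equation}\label{eq:R}
\RR=\Sg\nabla\log h+\frac{\bm\tau(\uu)}h-c_{\rm cor}\uu^\perp+\mathbf f,
\end{equation}
$\bm\tau=(\bm\tau_{\rm atm}+\bm\tau_{\rm ocean})/\rho_{\rm ice}$ and $\mathbf f=-g\nabla H$. We assume the following for some $\Lambda\ge1$.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $W\colon\Sy\to\R$ is convex and $\Lambda$-Lipschitz, $W(0)=0$ and $W\ge-\Lambda$. For some $|\kappa|\le\Lambda$ we have $W(z)+\kappa\tr z\ge|z|/\Lambda-\Lambda$ on $\Sy$.
\item\label{H2} $p\colon[0,1]\to[1/\Lambda,\Lambda]$ is $\Lambda$-Lipschitz, and $d_h,d_a>0$.
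\item\label{H3} $c_{\rm cor}$ and $\mathbf f$ are measurable and bounded by $\Lambda$, and $\bm\tau\colon\Omega_T\times\R^2\to\R^2$ is a Carath\'eodory function with
\[
|\bm\tau(v)|\le\Lambda(1+|v|^2),\qquad\bm\tau(v)\cdot v\le\Lambda-|v|^3/\Lambda .
\]
\item\label{H4} $S_h,S_a\colon\Omega_T\times(0,\infty)\times[0,1]\to\R$ are Carath\'eodory functions with
\[
-\Lambda h\le S_h(h,a)\le\Lambda(1+h),\qquad-\Lambda a\le S_a(h,a)\le\Lambda .
\]
\item\label{H5} $\uu_0\in L^2(\Omega;\R^2)$, $h_0\in L^2(\Omega)$, $h_0>0$ a.e., $1/h_0\in L^1(\Omega)$, and $a_0\colon\Omega\to[0,1]$ is measurable.
\end{enumerate}
The potential $W_{\rm H}$ and its regularizations satisfy \ref{H1} with $\kappa=\frac12$, uniformly in $\mu\le1$. The potentials of \cite{DGH} satisfy it with $\kappa=0$. Hypothesis \ref{H3} holds for bounded winds, currents and tilt, because
\[
|w|R_\vartheta w\cdot v=|w|R_\vartheta w\cdot\mathbf U-\cos\vartheta\,|w|^3\qquad\text{for }w=\mathbf U-v.
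\]
Finally, Hibler's sources are
\[
S_h=aG(h/a)+(1-a)G(0),\qquad S_a=\frac{G(0)}{h_*}(1-a)+\frac a{2h}\min\{S_h,0\},
\]
with a constant $h_*>0$ and a growth rate $G$ with $G(0)\ge0$. If $G$ is bounded and Lipschitz, then $S_h\ge G(0)-\mathrm{Lip}(G)h$, and \ref{H4} holds.

\subsection{Strategy and obstructions}
Testing \eqref{eq:mom} with $\uu$ produces the term $\partial_tm\,|\uu|^2$, which we cannot control. Testing \eqref{eq:spec} with $\uu$ produces $|\uu||\nabla\log h|$ and $1/h$ instead. These terms are controlled by the entropies $-\log h$ and $1/h$ of the thickness equation, together with the drag. This gives a closed global estimate (Lemma \ref{lem:global}).

That estimate does not show that $h\uu$ is integrable, and it does not prevent $h$ from concentrating. We therefore repeat it with an \emph{arbitrary} spatial weight $\varphi^2$. Since $\Sg$ is bounded, the commutator is of order $|\varphi\nabla\varphi||\uu|$, and the resulting error is a multiple of the Dirichlet integral of $\varphi$ (Lemma \ref{lem:weight}). We use this twice. Logarithmic cut-offs exclude concentration of $|\uu|^2$, which leads to $h\in L^2(0,T;L^8)$. The drag then makes $\uu$ an infinitesimally form-bounded drift, and the choice $\varphi=h^{\beta/2}$ starts a Moser iteration.

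An artificial viscosity would add a term $|\nabla\varphi|^2|\uu|^2$ to the weighted estimate. For this reason we remove the viscosity first, while the thickness equation is still truncated, and remove the truncation afterwards.

\section{Function spaces and auxiliary results}\label{sec:prelim}
\subsection{General notation}
We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, $H^s$ for $H^s(\Omega)$, and $[a]$, $[h]_k$ for the projections of $a$ onto $[0,1]$ and of $h$ onto $[1/k,k]$. Unless stated otherwise, $C$ depends only on $\Omega,T,\Lambda,d_h,d_a$ and the initial data. We use the planar inequalities of Ladyzhenskaya, Gagliardo--Nirenberg and Poincar\'e:
\begin{equation}\label{eq:GN}
\begin{gathered}
\|\varphi\|_4^2\le C\|\varphi\|_2\|\varphi\|_{H^1},\qquad
\|\varphi\|_r\le C\|\varphi\|_1^{1/r}\|\varphi\|_{H^1}^{1-1/r}\quad(r=2,8),\\
\|\varphi\|_{H^1}\le C(\|\nabla\varphi\|_2+\|\varphi\|_1).
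\end{gathered}
\end{equation}
A function $q\in H^1\cap L^\infty$ has an extension to $H^1(\R^2)\cap L^\infty(\R^2)$, for which $\mathscr H^1$-a.e.\ point is a Lebesgue point \cite[\S\S4.7, 4.8]{EG}. We denote the Lebesgue values on $\overline\Omega$ by $q^*$. They are limits of the averages of $q$ over $\Omega\cap B_r(x)$, and so do not depend on the extension.

\subsection{Functions of bounded deformation}
The space $\BD=\BD(\Omega)$ consists of the fields $\vv\in L^1(\Omega;\R^2)$ whose symmetric distributional gradient $\E\vv$ is a finite measure. We need the following facts \cite{Tem,ACD}. The space $\BD$ embeds into $L^2$, and compactly into $L^r$ for $r<2$. The extension $\bar\vv$ of $\vv$ by zero lies in $\BD(\R^2)$, and $\E\bar\vv$ is the sum of $\E\vv$ and the boundary part $-\vv\odot\nu_{\partial\Omega}\,\mathscr H^1|_{\partial\Omega}$. The measure $|\E\bar\vv|$ vanishes on $\mathscr H^1$-null sets.

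We write $\E\bar\vv=\mathscr E\vv\,\mathscr L^2+\E^s\bar\vv$ for the Lebesgue decomposition. The singular part thus contains the boundary part. For Lipschitz $\psi$,
\begin{equation}\label{eq:prod}
\mathscr E(\psi\vv)=\psi\,\mathscr E\vv+\vv\odot\nabla\psi,\qquad\E^s(\psi\bar\vv)=\psi\,\E^s\bar\vv .
\end{equation}
By $\Lw(0,T;\BD)$ we mean the measurable maps $\vv\colon(0,T)\to L^2$ with $\int_0^T|\E\bar\vv(t)|(\R^2)\dd t<\infty$.

\subsection{Integrands of linear growth}
Let $W$ satisfy \ref{H1}. Its recession function is $W^\infty(z)=\lim_{s\to\infty}W(sz)/s\ge0$, and its conjugate is $W^\star(N)=\sup_z(N:z-W(z))\ge0$. Fenchel's inequality $N:z\le W(z)+W^\star(N)$ is an equality exactly if $N\in\partial W(z)$. The compact convex set
\[
K=\{N\in\Sy:\ N:z\le W^\infty(z)\text{ for all }z\in\Sy\}
\]
contains $\{W^\star<\infty\}$, and $|N|\le\Lambda$ on $K$. For an $\Sy$-valued measure $\mu$, we write $W^\infty(\mu)$ for the measure $W^\infty(\mathrm d\mu/\mathrm d|\mu|)|\mu|$.

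We use Reshetnyak's theorem in the following form \cite[Thm.~2.38]{AFP}. If $\Phi\colon\R^l\to[0,\infty]$ is convex, lower semicontinuous and positively $1$-homogeneous, then $\mu\mapsto\int\Phi(\mathrm d\mu/\mathrm d|\mu|)\dd|\mu|$ is sequentially weakly* lower semicontinuous on the finite $\R^l$-valued measures on $\R^2$.

\subsection{The Neumann Laplacian}
Let $A=I-\Delta_N$ be the self-adjoint operator in $L^2(\Omega)$ with form domain $H^1$, and put $|g|_s=\|A^{s/2}g\|_2$. By interpolation, $|\cdot|_s$ is equivalent to the norm of $H^s$ for $0\le s\le1$. On a bounded Lipschitz domain, $A^{-1}$ maps $(H^{1-s})'$ boundedly into $H^{1+s}$ for $0\le s<\frac12$; see Savar\'e \cite[Thm.~4]{Sav}, and also \cite{FMM}.

\begin{lemma}\label{lem:tri}
Let $\bb\in L^2(\Omega;\R^2)$, $0<r\le1$ and $\omega=\sup_x\|\bb\|_{L^2(\Omega\cap B_r(x))}$. For $g\in H^1$ and $\psi=A^{-1/4}g$,
\[
\|g\|_8\le C|g|_{3/4},\qquad\int_\Omega|g||\bb||\nabla\psi|\le C\omega\big(|g|_{3/4}^2+r^{-3/2}|g|_{1/2}^2\big).
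\]
\end{lemma}
\begin{proof}
The first bound is Sobolev's embedding. The regularity result just quoted, with $s=\frac14$, gives
\[
\|\nabla\psi\|_{H^{1/4}}\le C\|A^{3/4}g\|_{(H^{3/4})'}\le C|g|_{3/4}.
\]
Also $\|\nabla\psi\|_2\le|\psi|_1=|g|_{1/2}$. Extend $g$ and $\nabla\psi$ to $\R^2$ by an operator which is bounded on $H^s$ for all $0\le s\le1$, and tile $\R^2$ by squares $Q$ of side $r$. The scaled Sobolev inequality on $Q$ and the superadditivity of the Gagliardo seminorm give
\[
\sum_Q\|f\|^2_{L^{2/(1-s)}(Q)}\le C\|f\|^2_{H^s(\R^2)}+Cr^{-2s}\|f\|_{L^2(\R^2)}^2,\qquad s\in\{\tfrac14,\tfrac34\}.
\]
The integral in question is at most $\omega\sum_Q\|g\|_{L^8(Q)}\|\nabla\psi\|_{L^{8/3}(Q)}$. Now apply the Cauchy--Schwarz inequality to the sum.
\end{proof}

\section{Weighted relaxations and energy identities}\label{sec:relax}
\subsection{The relaxed energy with a Sobolev weight}
Let $\Q=\{q\in H^1:1/\Lambda\le q\le\Lambda\}$. For $q\in\Q$ and $\vv\in\BD$ we define
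\begin{equation}\label{eq:F}
\F_q[\vv]=\int_\Omega q\,W(\mathscr E\vv)\dd x+\int_{\overline\Omega}q^*\dd W^\infty(\E^s\bar\vv),
\end{equation}
and we put $\F_q=+\infty$ on $L^2\setminus\BD$. Note that $\F_q\ge-\Lambda^2|\Omega|$. For constant $q$, this is the relaxed energy with boundary penalization of \cite[\S4]{DGH}.

\begin{lemma}\label{lem:F}
Let $\vv\in\BD$.
\begin{enumerate}
\item\label{Fa} If $q\in H^1\cap L^\infty$ and $N\in C^1(\R^2;\Sy)$, then $\int_{\overline\Omega}q^*N:\mathrm d\E\bar\vv=-\int_\Omega\vv\cdot\di(qN)$.
\item\label{Fb} If $q_n\in\Q$ and $q_n\to q$ in $H^1$, then $q_n^*\to q^*$ in $L^1(|\E\bar\vv|)$.
\item\label{Fc} If $q\in\Q$, then $|\E\bar\vv|(\R^2)\le\Lambda^2\big(\F_q[\vv]+\Lambda\|\vv\|_2\|\nabla q\|_2+\Lambda^2|\Omega|\big)$.
\end{enumerate}
Moreover, for any $\vv\in L^2$:
\begin{enumerate}[resume]
\item\label{Fd} If $q_n\in\Q$, $q_n\rightharpoonup q$ in $H^1$ and $\vv_n\to\vv$ in $L^2$, then $\F_q[\vv]\le\liminf\F_{q_n}[\vv_n]$.
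\end{enumerate}
\end{lemma}
\begin{proof}
\ref{Fa} The formula holds for mollifications of an extension of $q$. These converge in $H^1$, and they converge boundedly to $q^*$ at $|\E\bar\vv|$-a.e.\ point. Since $\vv\in L^2$, both sides pass to the limit.

\ref{Fb} Put $r_n=|q_n-q|$. Then $r_n\to0$ in $H^1$ and $r_n^*=|q_n^*-q^*|\le\Lambda$. Given $\gamma>0$, choose a smooth $N$ within $\gamma$ of $\mathrm d\E\bar\vv/\mathrm d|\E\bar\vv|$ in $L^1(|\E\bar\vv|)$. By \ref{Fa},
\[
\int r_n^*\dd|\E\bar\vv|\le-\int_\Omega\vv\cdot\di(r_nN)+\Lambda\gamma\longrightarrow\Lambda\gamma.
\]

\ref{Fc} By \ref{H1}, $\F_q[\vv]+\kappa\int q^*\dd(\tr\E\bar\vv)\ge\Lambda^{-2}|\E\bar\vv|(\R^2)-\Lambda^2|\Omega|$. By \ref{Fa} with $N=I$, the integral equals $-\int_\Omega\vv\cdot\nabla q$.

\ref{Fd} We may assume that $\F_{q_n}[\vv_n]$ is bounded. By \ref{Fc}, so is $|\E\bar\vv_n|(\R^2)$, whence $\vv\in\BD$. By \ref{Fa}, the measures $(q_n\mathscr L^2|_\Omega,\,q_n^*\E\bar\vv_n)$ converge weakly* on $\R^2$ to $(q\mathscr L^2|_\Omega,\,q^*\E\bar\vv)$. Apply Reshetnyak's theorem to the integrand $\Phi(s,z)$ which equals $sW(z/s)+\Lambda s$ for $s>0$, $W^\infty(z)$ for $s=0$, and $+\infty$ for $s<0$.
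\end{proof}

By \ref{Fd}, $(q,\vv)\mapsto\F_q[\vv]$ is Borel on $\Q\times L^2$. For $\vv\in\Lw(0,T;\BD)$, the field $\mathscr E\vv$ is measurable on $\Omega_T$, as the a.e.\ limit of spatial mollifications of $\E\bar\vv$. Together with \eqref{eq:prod}, this gives the measurability of the time integrands below.

\subsection{A Gauss--Green inequality}
We approximate the stress rather than the velocity, in the manner of Anzellotti \cite{Anz} and Kohn and Temam \cite{KT}. This replaces the bulk approximation of boundary terms in \cite{DGH}. The duality between $L^3$ and $L^{3/2}$, which the drag suggests, is also used in \cite{Sch}.

\begin{lemma}\label{lem:GG}
Let $q\in\Q$, $\vv\in\BD\cap L^3$ and $\Sg\in L^\infty(\Omega;\Sy)$ with $\di\Sg\in L^{3/2}$. If $\Sg/q\in K$ a.e., then
\begin{equation}\label{eq:GG}
-\int_\Omega\vv\cdot\di\Sg\le B_{q,\Sg}[\vv]:=\int_\Omega\Sg:\mathscr E\vv+\int_{\overline\Omega}q^*\dd W^\infty(\E^s\bar\vv).
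\end{equation}
Without the condition $\Sg/q\in K$, we have $|\int_\Omega\vv\cdot\di\Sg|\le\|\Sg\|_\infty|\E\bar\vv|(\R^2)$.
\end{lemma}
\begin{proof}
Put $N=\Sg/q$. Then $\di N=q^{-1}\di\Sg-q^{-2}\Sg\nabla q\in L^{3/2}$. As $\Omega$ is Lipschitz, there are a finite smooth partition of unity $(\psi_i)$ near $\overline\Omega$ and balls $B_i$ such that $x+rB_i\Subset\Omega$ for all $x\in\overline\Omega\cap\operatorname{supp}\psi_i$ and all small $r>0$. Choose probability densities $\rho_i\in C_c^\infty(B_i)$, extend functions by zero, and put
\[
M_r^ig(x)=\int g(x+ry)\rho_i(y)\dd y,\qquad N_r=\sum_i\psi_iM^i_rN .
\]
Then $N_r$ is smooth, $N_r\in K$ on $\overline\Omega$, and $N_r\to N$ boundedly in measure as $r\to0$. Since $\sum_i\nabla\psi_i=0$ on $\Omega$,
\[
\di N_r=\sum_i\psi_iM_r^i\di N+\sum_i(M_r^iN)\nabla\psi_i\longrightarrow\di N\quad\text{in }L^{3/2}.
\]
Hence $\di(qN_r)\to\di\Sg$ in $L^{3/2}$. Lemma \ref{lem:F}\ref{Fa} and the definition of $K$ give $-\int\vv\cdot\di(qN_r)\le B_{q,qN_r}[\vv]$, and \eqref{eq:GG} follows in the limit. For the last claim, take $W=|\cdot|$, $q=1$ and $\pm\Sg/\|\Sg\|_\infty$.
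\end{proof}

\subsection{From an energy inequality to the flow rule}
For time-dependent $q,\uu,\Sg$ we define a function $\G(t)$ and a measure $\mathscr D(t)$ on $\overline\Omega$ by
\begin{equation}\label{eq:GD}
\G=\F_q[\uu]+\int_\Omega q\,W^\star(\Sg/q),\qquad\mathscr D=\Sg:\mathscr E\uu\,\mathscr L^2|_\Omega+q^*W^\infty(\E^s\bar\uu).
\end{equation}
By Fenchel's inequality, $\mathscr D(\overline\Omega)\le\G$, with equality exactly if $\Sg\in q\,\partial W(\mathscr E\uu)$ a.e. Encoding a flow rule in a single inequality for $\G$ is the idea of the Brezis--Ekeland principle \cite{BE}.

\begin{proposition}\label{prop:en}
Let $q\in L^2(0,T;H^1)$ take values in $\Q$. Let $\uu\in L^\infty(0,T;L^2)\cap\Lw(0,T;\BD)$ and $\Sg\in L^\infty(\Omega_T;\Sy)$, and let $\uu\in L^3(J\times\Omega)$ and $\RR\in L^{3/2}(J\times\Omega)$ for all compact $J\subset(0,T)$. Suppose that, in the sense of distributions,
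\begin{equation}\label{eq:EI}
\partial_t\uu=\di\Sg+\RR\ \text{ in }\Omega_T,\qquad\frac12\ddt\|\uu\|_2^2+\G\le\int_\Omega\RR\cdot\uu\ \text{ in }(0,T).
\end{equation}
Then the following hold.
\begin{enumerate}
\item\label{Ea} $\Sg\in q\,\partial W(\mathscr E\uu)$ a.e.\ in $\Omega_T$.
\item\label{Eb} For every Lipschitz function $\psi$ on $\overline\Omega$,
\begin{equation}\label{eq:local}
\frac12\ddt\int_\Omega\psi|\uu|^2+\int_{\overline\Omega}\psi\dd\mathscr D=\int_\Omega(\psi\RR-\Sg\nabla\psi)\cdot\uu\quad\text{in }(0,T).
\end{equation}
\item\label{Ec} If $\vv\in\Lw(0,T;\BD)\cap W^{1,2}(0,T;L^2)$ lies in $L^3(J\times\Omega)$ for all such $J$, then
\[
\frac12\ddt\|\uu-\vv\|_2^2+\F_q[\uu]\le\F_q[\vv]+\int_\Omega(\partial_t\vv-\RR)\cdot(\vv-\uu)\quad\text{in }(0,T).
\]
\item\label{Ed} $\uu\in C((0,T);L^2)$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1. Mollification in time.} By \eqref{eq:EI}, $\G$ is locally integrable, so $\Sg/q\in K$ a.e. Let $\rho_\eta$ be an even mollifier on $\R$, and let the index $\eta$ denote convolution in time. For $\eta<t<T-\eta$ we have $q_\eta(t)\in\Q$ and
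\[
\di\Sg_\eta(t)=\partial_t\uu_\eta(t)-\RR_\eta(t)\in L^{3/2}.
\]
Moreover, $\Sg_\eta/q_\eta\in K$ because $K$ is convex. Let $\vv\in\Lw(0,T;\BD)$ lie in $L^3$ locally in time. By Lemma \ref{lem:GG}, $\int_\Omega(\RR_\eta-\partial_t\uu_\eta)\cdot\vv\le B_{q_\eta,\Sg_\eta}[\vv]$ for a.e.\ such $t$.

For a.e.\ $t$, $q_\eta(t)\to q(t)$ in $H^1$ and $\Sg_\eta(t)\to\Sg(t)$ boundedly in measure. By Lemma \ref{lem:F}\ref{Fb}, $B_{q_\eta,\Sg_\eta}[\vv]\to B_{q,\Sg}[\vv]$ for these $t$, with the majorant $\Lambda^2|\E\bar\vv(t)|(\R^2)$. So, for $0\le\theta\in C_c^1(0,T)$,
\begin{equation}\label{eq:key}
\limsup_{\eta\to0}\int_0^T\theta\int_\Omega(\RR-\partial_t\uu_\eta)\cdot\vv\le\int_0^T\theta\,B_{q,\Sg}[\vv].
\end{equation}

\emph{Step 2. Proof of \ref{Ea} and \ref{Eb}.} Take $\vv=\psi\uu$ with $\psi\ge0$ Lipschitz. Since $\rho_\eta'$ is odd and $\int s\rho_\eta'(s)\dd s=-1$,
\[
\int_0^T\theta\int_\Omega\psi\,\partial_t\uu_\eta\cdot\uu=\frac12\iint\big(\theta(t)-\theta(s)\big)\rho_\eta'(t-s)\int_\Omega\psi\,\uu(s)\cdot\uu(t)\dd x\dd s\dd t
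\]
converges to $-\frac12\int_0^T\theta'\int_\Omega\psi|\uu|^2$. Thus \eqref{eq:key} and \eqref{eq:prod} yield \eqref{eq:local} with ``$\ge$'' in place of ``$=$''.

For $\psi=1$, comparison with \eqref{eq:EI} gives $\G\le\mathscr D(\overline\Omega)$ a.e. This proves \ref{Ea}, and shows that equality holds in \eqref{eq:local} for $\psi=1$. If $0\le\psi\le1$, the inequalities for $\psi$ and $1-\psi$ add up to this equality, so both are equalities. Now \ref{Eb} follows by linearity.

\emph{Step 3. Proof of \ref{Ec}.} Integrating by parts in time in \eqref{eq:key} and using Fenchel's inequality, we get
\[
-\ddt\int_\Omega\uu\cdot\vv+\int_\Omega(\uu\cdot\partial_t\vv+\RR\cdot\vv)\le B_{q,\Sg}[\vv]\le\F_q[\vv]+\G-\F_q[\uu].
\]
Add the inequality in \eqref{eq:EI} and the identity $\frac12\ddt\|\vv\|_2^2=\int_\Omega\vv\cdot\partial_t\vv$.

\emph{Step 4. Proof of \ref{Ed}.} Put $\ww=\uu_\eta-\uu_{\eta'}$. The last claim of Lemma \ref{lem:GG} and the inequalities of Young and Jensen give
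\[
\Big|\ddt\|\ww\|_2^2\Big|\le C(\rho_\eta+\rho_{\eta'})*g,\qquad g=|\E\bar\uu|(\R^2)+\|\uu\|_3^3+\|\RR\|_{3/2}^{3/2}\in L^1_{\rm loc}(0,T).
\]
Hence the functions $\|\ww\|_2^2$ are equicontinuous on compact subintervals. They tend to zero in $L^1_{\rm loc}$ as $\eta,\eta'\to0$, and therefore locally uniformly. So $(\uu_\eta)$ is a Cauchy family in $C(J;L^2)$ for every compact $J$.
\end{proof}

\section{Variational solutions of the coupled system}\label{sec:main}
\subsection{Variational solutions and main result}\label{sec:def}
Our solutions will obey the bounds
\begin{multline}\label{eq:B1}
\esssup_{0<t<T}\big(\|\uu\|_2^2+\|h\|_1+\|1/h\|_1+\|a\|_2^2\big)\\
+\int_0^T\Big(|\E\bar\uu|(\R^2)+\int_\Omega\Big(\frac{|\uu|^3}h+\frac1{h^2}+|\nabla\log h|^2+|\nabla a|^2\Big)\Big)\dd t\le M
\end{multline}
and
\begin{equation}\label{eq:B2}
\int_0^T\|h\|_8^2\dd t\le M,\qquad M^{-1}t^{16}\le h(t,x)\le Mt^{-16}\quad\text{a.e.\ in }\Omega_T.
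\end{equation}
They make all integrals in the next definition finite. In particular, $\|h\|_2\le\|h\|_1^{3/7}\|h\|_8^{4/7}$ and $\nabla h=h\nabla\log h$, so they bound
\begin{equation}\label{eq:flux}
h\uu\ \text{ in }L^2(0,T;L^{8/5}),\qquad\nabla h\ \text{ in }L^{14/11}(0,T;L^1).
\end{equation}
Throughout this section we use the abbreviations
\[
q=p([a]),\qquad\mathbf J=d_a\nabla a-[a]\uu,\qquad S_h=S_h(h,[a]),\qquad S_a=S_a(h,[a]),
\]
and $\RR,\G,\mathscr D$ are as in \eqref{eq:R} and \eqref{eq:GD}. The projection $[a]$ matters only for approximate solutions.

\begin{definition}[Variational solutions]\label{def:sol}
Let $\uu\in C([0,T);L^2)$, $\Sg\in L^\infty(\Omega_T;\Sy)$, $h>0$ and $0\le a\le1$ satisfy \eqref{eq:B1} and \eqref{eq:B2} for some $M<\infty$. We call $(\uu,\Sg,h,a)$ a \emph{variational solution} of the coupled system if the following hold.
\begin{enumerate}
\item\label{Da} \emph{Momentum balance:} $\partial_t\uu=\di\Sg+\RR$ in the sense of distributions, and $\uu(0)=\uu_0$.
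\item\label{Db} \emph{Flow rule:} $\Sg\in q\,\partial W(\mathscr E\uu)$ a.e.\ in $\Omega_T$.
\item\label{Dc} \emph{Energy identity:} for all $0<t<T$,
\[
\frac12\|\uu(t)\|_2^2+\int_0^t\mathscr D(\overline\Omega)=\frac12\|\uu_0\|_2^2+\int_0^t\!\int_\Omega\RR\cdot\uu .
\]
\item\label{Dd} \emph{Thickness:} for all $\psi\in C^1([0,T]\times\overline\Omega)$ with $\psi(T)=0$,
\[
\int_{\Omega_T}\big(h\,\partial_t\psi+(h\uu-d_h\nabla h)\cdot\nabla\psi+S_h\psi\big)+\int_\Omega h_0\psi(0)=0 .
\]
\item\label{De} \emph{Compactness:} for all such $\psi\ge0$ and for a.e.\ $t$,
\begin{gather}
\int_{\Omega_T}\big(a\,\partial_t\psi-\mathbf J\cdot\nabla\psi+S_a\psi\big)+\int_\Omega a_0\psi(0)\ge0,\label{eq:a1}\\
\frac12\|1-a(t)\|_2^2+\int_0^t\!\int_\Omega\big(\mathbf J\cdot\nabla a+S_a(1-a)\big)\le\frac12\|1-a_0\|_2^2 .\label{eq:a2}
\end{gather}
\end{enumerate}
\end{definition}

Condition \ref{Dc} carries the flow rule on the singular set and the relaxed Dirichlet condition. Condition \ref{De} is a weak form of the obstacle problem in \eqref{eq:ha}, in the spirit of \cite{LS}. Indeed, \eqref{eq:a1} says that $\lambda$ is a non-negative measure. For regular $a$, the two sides of \eqref{eq:a2} differ by $\int_0^t\int(1-a)\lambda$, so \eqref{eq:a2} is the complementarity condition. The initial value is attained in $L^2$: as $t\to0$ outside a null set, weak limits of $1-a(t)$ are at least $1-a_0$ by \eqref{eq:a1}, while $\limsup\|1-a(t)\|_2\le\|1-a_0\|_2$ by \eqref{eq:a2}.

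\begin{theorem}[Main result]\label{thm:main}
Assume \ref{H1}--\ref{H5}.
\begin{enumerate}
\item\label{Ta} There is a variational solution of the coupled system. It satisfies \eqref{eq:B1} and \eqref{eq:B2} with a constant $M$ depending only on $\Omega,T,\Lambda,d_h,d_a$ and the initial data.
\item\label{Tb} Every variational solution satisfies the local energy identity \eqref{eq:local}. For all $0<s<T$ and all $\vv\in\Lw(0,T;\BD)\cap W^{1,2}(0,T;L^2)$ with $|\vv|^3/h\in L^1(\Omega_T)$, it also satisfies
\begin{multline}\label{eq:VI}
\int_0^s\!\int_\Omega(\partial_t\vv-\RR)\cdot(\vv-\uu)+\int_0^s\F_q[\vv]\\
\ge\int_0^s\F_q[\uu]+\frac12\|\uu(s)-\vv(s)\|_2^2-\frac12\|\uu_0-\vv(0)\|_2^2 .
\end{multline}
\item\label{Tc} \emph{(Singular limit.)} Let $W_n$ satisfy \ref{H1} with the same $\Lambda$, and let $\sup_\Sy|W_n-W|\to0$. Let $(\uu_n,\Sg_n,h_n,a_n)$ be variational solutions for $W_n$ with a common constant $M$, such as those from \ref{Ta}. Then a subsequence converges to a variational solution for $W$, in the sense that
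\begin{equation}\label{eq:conv}
\begin{gathered}
(\uu_n,a_n)\to(\uu,a)\ \text{in }L^2(\Omega_T),\qquad\Sg_n\overset*\rightharpoonup\Sg\ \text{in }L^\infty(\Omega_T),\\
h_n\to h\ \text{in }L^2(t_1,T;H^1)\quad\text{for all }t_1\in(0,T).
\end{gathered}
\end{equation}
\end{enumerate}
\end{theorem}

The proof occupies Sections \ref{sec:approx}--\ref{sec:end}, where \ref{H1}--\ref{H5} are assumed throughout.

\subsection{Approximate problems}\label{sec:approx}
For a continuous $\zeta\colon\R\to[0,1]$, a \emph{$\zeta$-solution} is defined as in Definition \ref{def:sol}, with $h\uu$ and $S_h$ in \ref{Dd} replaced by $\zeta(h)h\uu$ and $\zeta(h)S_h$. For $k\ge3$ fix $\zeta_k\in C_c((1/k,k);[0,1])$ with $\zeta_k=1$ on $[2/k,k/2]$.

For $0<\delta\le\frac12$, let $W_\delta$ be the mollification of $W$ at scale $\delta$, minus its value at $0$. It is smooth, satisfies \ref{H1} with $2\Lambda$ in place of $\Lambda$, and converges uniformly to $W$ as $\delta\to0$. Consider the system
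\begin{equation}\label{eq:visc}
\begin{aligned}
\partial_t\uu-\delta\Delta\uu-\di\Sg&=\frac{\Sg\nabla h+\bm\tau(\uu)}{[h]_k}-c_{\rm cor}\uu^\perp+\mathbf f,\qquad\Sg=q\,W_\delta'(\varepsilon(\uu)),\\
\partial_th-d_h\Delta h+\di(\zeta_k(h)h\uu)&=\zeta_k(h)S_h,\\
\partial_ta-\di\mathbf J&=S_a([h]_k,[a])-\delta^{-1}(a-1)_+,
\end{aligned}
\end{equation}
with $\uu=0$ and no-flux conditions on $\partial\Omega$, and with initial values $(\uu_0,[h_0]_k,a_0)$.

\begin{lemma}\label{lem:visc}
System \eqref{eq:visc} has a weak solution with $\uu\in L^2(0,T;H^1_0)$, $h,a\in L^2(0,T;H^1)$ and time derivatives in the respective dual spaces. It satisfies $1/k\le h\le k$, $a\ge0$ and \eqref{eq:a1}. It also satisfies \eqref{eq:a2}, with the additional term $\delta^{-1}\int_0^t\|(a-1)_+\|_2^2$ on the left.
\end{lemma}
\begin{proof}
We use Galerkin approximations $(\uu_n,h_n,a_n)$ built from the Dirichlet and Neumann eigenfunctions. The stress is bounded, and the drift fluxes are bounded by $k|\uu_n|$. Testing with $(\uu_n,h_n,a_n)$ and using Gronwall's lemma therefore bounds the approximations in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$, and hence in $L^4(\Omega_T)$. In particular, they exist up to time $T$. The right-hand sides $\RR_n$ of the first equation are bounded in $L^2(\Omega_T)$, and the time derivatives are bounded in the dual spaces.

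By the Aubin--Lions lemma, a subsequence converges in $L^2(\Omega_T)$ and a.e. This suffices for the second and third equation. The first holds in the limit with the weak limits $\bar\Sg,\bar\RR$ of $\Sg_n,\RR_n$. Comparing the energy identities of $\uu_n$ and $\uu$, and using $\int\RR_n\cdot\uu_n\to\int\bar\RR\cdot\uu$, we find
\[
\limsup_{n\to\infty}\int_{\Omega_T}\big(\delta|\nabla\uu_n|^2+\Sg_n:\varepsilon(\uu_n)\big)\le\int_{\Omega_T}\big(\delta|\nabla\uu|^2+\bar\Sg:\varepsilon(\uu)\big).
\]
By monotonicity, $(\Sg_n-q_nW_\delta'(\varepsilon(\uu))):\varepsilon(\uu_n-\uu)\ge0$, and $q_nW_\delta'(\varepsilon(\uu))$ converges strongly in $L^2$. So $\liminf\int\Sg_n:\varepsilon(\uu_n)\ge\int\bar\Sg:\varepsilon(\uu)$, and hence $\nabla\uu_n\to\nabla\uu$ in $L^2(\Omega_T)$. Thus $\Sg_n\to qW_\delta'(\varepsilon(\uu))$ boundedly in measure, which identifies $\bar\Sg$ and $\bar\RR$.

Testing the second equation with $(h-k)_+$ and $(1/k-h)_+$ gives $1/k\le h\le k$, as $\zeta_k(h)$ vanishes where these functions do not. Testing the third with $\min\{a,0\}$ gives $a\ge0$, as $S_a(\cdot,0)\ge0$. Finally, \eqref{eq:a1} holds because $(a-1)_+\ge0$, and testing with $a-1$ gives \eqref{eq:a2} with the additional term.
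\end{proof}

By an \emph{approximate solution of level $k$} we mean either a solution from Lemma \ref{lem:visc}, or a $\zeta_k$-solution with initial thickness $[h_0]_k$ and $1/k\le h\le k$. In the second case we put $\delta=0$. In both cases Fenchel's equality gives
\begin{equation}\label{eq:energy}
\frac12\|\uu(t)\|_2^2+\int_0^t\big(\G+\delta\|\nabla\uu\|_2^2\big)=\frac12\|\uu_0\|_2^2+\int_0^t\!\int_\Omega\RR\cdot\uu,
\end{equation}
where $\G$ is formed with $W_\delta$ if $\delta>0$. By \ref{H3},
\begin{equation}\label{eq:Ru}
\RR\cdot\uu\le C\Big(|\uu||\nabla\log h|+\frac1h+|\uu|\Big)-\frac{|\uu|^3}{\Lambda h}.
\end{equation}
Moreover, $h\in L^2(0,T;H^1)$ and $\partial_th\in L^2(0,T;(H^1)')$, so the usual chain rule applies to $h$. For $\chi\in H^1$ we have
\begin{equation}\label{eq:h}
\begin{gathered}
\langle\partial_th,\chi\rangle=-\int_\Omega(d_h\nabla h-h\bb)\cdot\nabla\chi+\int_\Omega\mathsf s\chi,\\
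\text{where}\quad|\bb|\le|\uu|\quad\text{and}\quad-\Lambda h\le\mathsf s\le\Lambda(1+h).
\end{gathered}
\end{equation}

\begin{lemma}[Global estimate]\label{lem:global}
Approximate solutions satisfy \eqref{eq:B1} with $M=C$, independently of $k$ and $\delta$.
\end{lemma}
\begin{proof}
Let $\varphi$ be Lipschitz on $\overline\Omega$. Choosing $\chi=-\varphi^2/h$ in \eqref{eq:h} gives
\[
-\ddt\int_\Omega\varphi^2\log h=\int_\Omega(d_h\nabla\log h-\bb)\cdot(2\varphi\nabla\varphi-\varphi^2\nabla\log h)-\int_\Omega\varphi^2\frac{\mathsf s}h .
\]
By Young's inequality,
\begin{equation}\label{eq:log}
-\ddt\int_\Omega\varphi^2\log h+\frac{d_h}2\int_\Omega\varphi^2|\nabla\log h|^2\le C\int_\Omega\big(|\nabla\varphi|^2+\varphi^2(1+|\uu|^2)\big).
\end{equation}
In the same way, $\chi=1$ and $\chi=-h^{-2}$ give
\begin{equation}\label{eq:inv}
\ddt\int_\Omega h\le\Lambda\int_\Omega(1+h),\qquad\ddt\int_\Omega\frac1h+d_h\int_\Omega\frac{|\nabla h|^2}{h^3}\le\int_\Omega\Big(\frac{|\uu|^2}{d_hh}+\frac\Lambda h\Big).
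\end{equation}
Add the derivative of \eqref{eq:energy}, inequality \eqref{eq:log} with $\varphi=1$, and both inequalities in \eqref{eq:inv}. Use \eqref{eq:Ru} together with
\[
C|\uu||\nabla\log h|\le\frac{d_h}4|\nabla\log h|^2+C|\uu|^2,\qquad\frac{|\uu|^2}{d_hh}\le\frac{|\uu|^3}{2\Lambda h}+\frac Ch .
\]
The quantity $E=\frac12\|\uu\|_2^2+\int_\Omega(h+h^{-1}-\log h)$ dominates $\frac12(\|\uu\|_2^2+\|h\|_1+\|1/h\|_1)$, and $E(0)\le C$. We obtain
\[
E'+\G+\int_\Omega\Big(\frac{|\uu|^3}{2\Lambda h}+\frac{d_h}4|\nabla\log h|^2+d_h\frac{|\nabla h|^2}{h^3}\Big)\le C(1+E).
\]
As $\G\ge-C$, Gronwall's lemma bounds $E$ and the time integrals of the other terms on the left. In particular, $h^{-1/2}$ is bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. By \eqref{eq:GN}, $1/h$ is bounded in $L^2(\Omega_T)$.

Next, \eqref{eq:a2} and Gronwall's lemma bound $a$ in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. Finally, $\F_q[\uu]\le\G$ and $|\nabla q|\le\Lambda|\nabla a|$, so Lemma \ref{lem:F}\ref{Fc} bounds $\int_0^T|\E\bar\uu|(\R^2)$.
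\end{proof}

\subsection{Compactness}
The next result serves for all three limit passages: in the viscosity, in the truncation and in the potential.

\begin{proposition}\label{prop:comp}
Let $(\uu_n,\Sg_n,h_n,a_n)$ satisfy \eqref{eq:B1} and \eqref{eq:B2} with a common $M$, and assume one of the following.
\begin{enumerate}[label={\rm(\Roman*)}]
\item\label{I} They are the solutions from Lemma \ref{lem:visc} for a fixed $k$ and $\delta_n\to0$. In this case put $\zeta_n=\zeta=\zeta_k$, $W_n=W_{\delta_n}$ and $h_{0,n}=\tilde h_0=[h_0]_k$.
\item\label{II} They are $\zeta_n$-solutions for potentials $W_n$ as in Theorem \ref{thm:main}\ref{Tc}, with initial values $(\uu_0,h_{0,n},a_0)$. Moreover, $\zeta_n\to\zeta$ locally uniformly on $(0,\infty)$ and $h_{0,n}\to\tilde h_0$ in $L^1$. In this case put $\delta_n=0$.
\end{enumerate}
Then a subsequence converges as in \eqref{eq:conv} to a $\zeta$-solution for $W$, with initial values $(\uu_0,\tilde h_0,a_0)$ and with the same $M$.
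\end{proposition}
\begin{proof}
We pass to subsequences without comment. In this proof, $C$ may depend on $M$. In both cases \eqref{eq:energy} holds, and with \eqref{eq:Ru} and \eqref{eq:B1} it gives
\begin{equation}\label{eq:zero}
\|\uu_n(t)\|_2^2+\delta_n\int_0^t\|\nabla\uu_n\|_2^2\le\|\uu_0\|_2^2+C\sqrt t .
\end{equation}

\emph{Step 1. The velocity.} Since $|\uu_n|^2/h_n=(|\uu_n|^3/h_n)^{2/3}h_n^{-1/3}$, the terms $\RR_n$ are bounded in $L^{6/5}(\Omega_T)$. So $\partial_t\uu_n$ is bounded in $L^{6/5}(0,T;W^{-1,6/5})$. By the Arzel\`a--Ascoli theorem, $\uu_n\to\uu$ in $C([0,T];W^{-1,6/5})$. The limit is weakly continuous in $L^2$, and $\uu_n(t)\rightharpoonup\uu(t)$ for every $t$. By \eqref{eq:zero}, $\uu(t)\to\uu_0$ strongly in $L^2$ as $t\to0$.

Ehrling's inequality $\|\vv\|_{6/5}\le\gamma\|\vv\|_{\BD}+C_\gamma\|\vv\|_{W^{-1,6/5}}$ gives convergence in $L^1(0,T;L^{6/5})$ and a.e. The sequence is bounded in $L^\infty(0,T;L^2)$ and, by \eqref{eq:B2}, in $L^3((t_1,T)\times\Omega)$ for each $t_1>0$. Hence $\uu_n\to\uu$ in $L^2(\Omega_T)$.

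\emph{Step 2. The compactness $a$.} Let $0\le\psi\in C^1(\overline\Omega)$. By \eqref{eq:a1}, the function
\[
t\mapsto\int_\Omega a_n(t)\psi+\int_0^t\!\int_\Omega(\mathbf J_n\cdot\nabla\psi-S_{a,n}\psi)
\]
is essentially non-increasing, and it is bounded uniformly in $n$. Its second summand is bounded in $W^{1,2}(0,T)$. Applying Helly's theorem for countably many $\psi$, we get $a_n(t)\rightharpoonup a(t)$ in $L^2$ for a.e.\ $t$. So $a_n\to a$ in $L^2(0,T;(H^1)')$, and by interpolation in $L^2(\Omega_T)$ and a.e. In case \ref{I}, $\|(a_n-1)_+\|^2_{L^2(\Omega_T)}\le C\delta_n$ by Lemma \ref{lem:visc}. Thus $0\le a\le1$ in both cases.

\emph{Step 3. The thickness.} On $(t_1,T)$, the functions $h_n$ are bounded in $L^2(H^1)$ and $\partial_th_n$ in $L^2((H^1)')$. So $h_n\to h$ a.e. The fluxes $\zeta_n(h_n)h_n\uu_n$ and the sources then converge in $L^2((t_1,T)\times\Omega)$. The energy estimate for $h_n-h_l$, with a cut-off in time, shows that $\nabla h_n$ is a Cauchy sequence in $L^2((2t_1,T)\times\Omega)$. As $t_1$ is arbitrary, both $h_n$ and $\log h_n$ converge in $L^2(t_1,T;H^1)$ for every $t_1$.

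The limit inherits \eqref{eq:B1} and \eqref{eq:B2} by lower semicontinuity. By \eqref{eq:flux}, the interval $(0,t_1)$ contributes uniformly little to the integrals in \ref{Dd}, so \ref{Dd} passes to the limit. So does \ref{De}, because $[a_n]\uu_n$ and $S_{a,n}$ converge strongly in $L^2(\Omega_T)$ and $\nabla a_n$ converges weakly.

\emph{Step 4. The momentum balance.} Let $\Sg_n\overset*\rightharpoonup\Sg$. By the preceding steps, $\RR_n\rightharpoonup\RR$ in $L^{6/5}(\Omega_T)$, and $\delta_n\nabla\uu_n\to0$ in $L^2(\Omega_T)$ by \eqref{eq:zero}. This proves \ref{Da}. We now verify the inequality in \eqref{eq:EI}. Let $0\le\theta\in C_c^1(0,T)$. By \eqref{eq:energy},
\[
\int_0^T\theta\,\G_n\le\int_0^T\Big(\frac{\theta'}2\|\uu_n\|_2^2+\theta\int_\Omega\RR_n\cdot\uu_n\Big).
\]
On the right, $\theta\,\uu_n\otimes\nabla\log h_n$ and $\theta/h_n$ converge in $L^1(\Omega_T)$, and Fatou's lemma applies to $\theta(\Lambda-\bm\tau(\uu_n)\cdot\uu_n)/h_n\ge0$. So the upper limit of the right-hand side is at most the same expression for $\uu$ and $\RR$.

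On the left we may replace $W_n$ by $W$ at a cost of $C\sup|W_n-W|$. Indeed, $W_n^\infty=W^\infty$, and $W_n^\star$ and $W^\star$ differ by at most $\sup|W_n-W|$. The integrand $qW^\star(\Sg/q)=\sup_z(\Sg:z-qW(z))$ is non-negative, convex and lower semicontinuous in $(q,\Sg)$. Its integral against $\theta$ is therefore weakly lower semicontinuous. For the remaining term, Lemma \ref{lem:F}\ref{Fd} shows that, for every $\gamma>0$ and a.e.\ $t$,
\[
\F_{q(t)}[\uu(t)]\le\liminf_{n\to\infty}\big(\F_{q_n(t)}[\uu_n(t)]+\gamma\|\nabla q_n(t)\|_2^2\big).
\]
Fatou's lemma gives $\int\theta\F_q[\uu]\le\liminf\int\theta\F_{q_n}[\uu_n]+C\gamma\|\theta\|_\infty$, and we let $\gamma\to0$.

Thus \eqref{eq:EI} holds. Proposition \ref{prop:en} yields the flow rule \ref{Db}, continuity on $(0,T)$, and the energy identity between positive times. By Step 1, the last two extend to $t=0$, which proves \ref{Dc}.
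\end{proof}

\subsection{Uniform bounds for the thickness}\label{sec:bounds}
For fixed $k$, the solutions from Lemma \ref{lem:visc} satisfy \eqref{eq:B1} by Lemma \ref{lem:global}. They satisfy \eqref{eq:B2} with a constant depending only on $k$, $T$ and $\Omega$. Case \ref{I} of Proposition \ref{prop:comp} therefore gives an approximate solution of level $k$ with $\delta=0$. We fix such a solution and prove \eqref{eq:B2} with a constant \emph{independent of $k$}.

\begin{lemma}[Weighted estimate]\label{lem:weight}
For every Lipschitz function $\varphi$ on $\overline\Omega$ and all $0\le s\le t<T$,
\begin{equation}\label{eq:weight}
\int_\Omega\varphi^2|\uu(t)|^2\le C\Big(\int_\Omega\varphi^2|\uu(s)|^2+(t-s)\|\nabla\varphi\|_2^2+\|\varphi\|_4^2\Big).
\end{equation}
\end{lemma}
\begin{proof}
By \ref{Da}--\ref{Dc}, Proposition \ref{prop:en} applies. By the flow rule, $\mathscr D\ge-\Lambda^2\mathscr L^2|_\Omega$. Put $Y=\int_\Omega\varphi^2|\uu|^2$. From \eqref{eq:local} with $\psi=\varphi^2$, the bound $|\Sg|\le\Lambda^2$ and \eqref{eq:Ru}, we get
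\[
\frac12Y'\le C\int_\Omega\Big(|\varphi||\nabla\varphi||\uu|+\varphi^2|\uu||\nabla\log h|+\varphi^2\Big(1+\frac1h+|\uu|\Big)\Big).
\]
Adding \eqref{eq:log} absorbs the term containing $\nabla\log h$, and leaves
\[
\ddt\Big(\frac12Y-\int_\Omega\varphi^2\log h\Big)\le C\big(Y+\|\nabla\varphi\|_2^2+\|1+1/h\|_2\|\varphi\|_4^2\big).
\]
Since $(\log h)^2\le C(h+1/h)$, Lemma \ref{lem:global} gives $|\int_\Omega\varphi^2\log h|\le C\|\varphi\|_4^2$ at all times. It also gives $\int_0^T\|1/h\|_2\le C$. Integrating, we obtain
\[
Y(t)\le Y(s)+C(t-s)\|\nabla\varphi\|_2^2+C\|\varphi\|_4^2+C\int_s^tY,
\]
and Gronwall's lemma concludes the proof.
\end{proof}

\begin{lemma}[Higher integrability]\label{lem:L8}
We have $\int_0^T\big(\|h\|_8^2+\|\uu\|_{8/3}^2\big)\dd t\le C$.
\end{lemma}
\begin{proof}
Let $0<r<1$ and $x_0\in\R^2$. Let $\varphi$ equal $1$ on $B_r(x_0)$, vanish outside $B_{\sqrt r}(x_0)$, and be affine in $\log|x-x_0|$ in between. Then $\|\nabla\varphi\|_2^2\le4\pi/|\log r|$. By \eqref{eq:weight} with $s=0$, for all $t$ and $x_0$,
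\[
\int_{\Omega\cap B_r(x_0)}|\uu(t)|^2\le\omega(r)^2:=C\Big(\sup_x\int_{\Omega\cap B_{\sqrt r}(x)}|\uu_0|^2+\frac1{|\log r|}+\sqrt r\Big).
\]
The function $\omega$ does not depend on $k$, and $\omega(r)\to0$ as $r\to0$. Choose $\chi=A^{-1/4}h$ in \eqref{eq:h}. Since $\int_\Omega\nabla h\cdot\nabla\chi=|h|_{3/4}^2-|h|_{-1/4}^2$, Lemma \ref{lem:tri} gives
\[
\frac12\ddt|h|_{-1/4}^2+d_h|h|_{3/4}^2\le C\omega(r)\big(|h|_{3/4}^2+r^{-3/2}|h|_{1/2}^2\big)+C(1+|h|_0^2).
\]
Fix $r$ with $C\omega(r)\le d_h/4$. Then use $|h|_0^2\le|h|_{1/2}^2\le\gamma|h|_{3/4}^2+C_\gamma|h|_{-1/4}^2$ with small $\gamma$. Gronwall's lemma and $\|[h_0]_k\|_2\le C$ bound $\int_0^T|h|_{3/4}^2$, and hence $\int_0^T\|h\|_8^2$.

Finally, write $|\uu|=(|\uu|^3/h)^{1/3}h^{1/3}$. H\"older's inequality in space and then in time yields
\[
\int_0^T\|\uu\|_{8/3}^2\le\Big(\int_{\Omega_T}\frac{|\uu|^3}h\Big)^{2/3}\Big(\int_0^T\|h\|_8^2\Big)^{1/3}\le C.\qedhere
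\]
\end{proof}

\begin{lemma}[Form bound]\label{lem:form}
For all $\varphi\in H^1$ and $0<\eta\le t<T$,
\begin{equation}\label{eq:form}
\int_\Omega\varphi^2\big(1+|\uu(t)|^2\big)\le C\eta\|\nabla\varphi\|_2^2+C\eta^{-15}\|\varphi\|_1^2 .
\end{equation}
\end{lemma}
\begin{proof}
By density and Fatou's lemma, we may take $\varphi$ Lipschitz. Average \eqref{eq:weight} over $s\in(t-\eta,t)$, and use $\int_\Omega\varphi^2|\uu(s)|^2\le\|\varphi\|_8^2\|\uu(s)\|_{8/3}^2$ together with Lemma \ref{lem:L8}. This bounds the left-hand side of \eqref{eq:form} by $C\eta\|\nabla\varphi\|_2^2+C\eta^{-1}\|\varphi\|_8^2$. By \eqref{eq:GN},
\[
\eta^{-1}\|\varphi\|_8^2\le C\big(\eta^{-15}\|\varphi\|_1^2\big)^{1/8}\big(\eta\|\varphi\|_{H^1}^2\big)^{7/8}\le C\eta\|\nabla\varphi\|_2^2+C\eta^{-15}\|\varphi\|_1^2.\qedhere
\]
\end{proof}

Form-boundedness is a classical condition on singular drifts, see Kovalenko and Semenov \cite{KS}. With \eqref{eq:form} at hand, the iteration of Moser \cite{Mos}, in the version of Alikakos \cite{Ali}, applies.

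\begin{lemma}[Two-sided bound]\label{lem:moser}
For $0<t<T$ we have $\|h(t)\|_\infty+\|1/h(t)\|_\infty\le Ct^{-16}$.
\end{lemma}
\begin{proof}
Fix $t_1\in(0,T)$ and a sign, and put $y_j=\int_\Omega h^{\pm2^j}$ for $j\ge0$. For $j\ge1$ let $\beta=\pm2^j$ and $\varphi=h^{\beta/2}$. Then $y_j=\|\varphi\|_2^2$ and $y_{j-1}=\|\varphi\|_1$. Choosing $\chi=\beta h^{\beta-1}$ in \eqref{eq:h} gives
\[
y_j'+4d_h\frac{\beta-1}\beta\|\nabla\varphi\|_2^2=2(\beta-1)\int_\Omega\varphi\,\bb\cdot\nabla\varphi+\beta\int_\Omega h^{\beta-1}\mathsf s .
\]
For either sign, $(\beta-1)/\beta\ge\frac12$ and $\beta h^{\beta-1}\mathsf s\le2\Lambda|\beta|(1+h^\beta)$. Hence
\[
y_j'+d_h\|\nabla\varphi\|_2^2\le C4^j\Big(1+\int_\Omega\varphi^2(1+|\uu|^2)\Big).
\]
For $t\ge t_1/2$, apply \eqref{eq:form} with $\eta=\gamma t_14^{-j}$, where $\gamma\in(0,\frac12]$ is small and independent of $j$, $k$ and $t_1$. We get
\[
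y_j'+\frac{d_h}2\|\nabla\varphi\|_2^2\le C(4^j/t_1)^{16}(1+y_{j-1}^2)\quad\text{on }(t_1/2,T).
\]
Let $s_j=t_1(1-2^{-j-1})$. Let $\theta$ be $0$ before $s_{j-1}$, $1$ after $s_j$, and affine in between, so that $0\le\theta'\le2^{j+1}/t_1$. By \eqref{eq:GN} with $r=2$,
\[
2\theta\theta'y_j\le\frac{d_h}2\theta^2\|\nabla\varphi\|_2^2+C(\theta'+\theta'^2)y_{j-1}^2 .
\]
Thus $(\theta^2y_j)'\le C(4^j/t_1)^{16}(1+y_{j-1}^2)$ on $(s_{j-1},T)$. The numbers $M_j=1+\sup_{[s_j,T)}y_j$ therefore satisfy
\[
M_j\le C(4^j/t_1)^{16}M_{j-1}^2 .
\]
Since $\sum_{j\ge1}2^{-j}=1$ and $\sum_{j\ge1}j2^{-j}<\infty$, iteration gives $\limsup_jM_j^{2^{-j}}\le Ct_1^{-16}M_0$. By Lemma \ref{lem:global}, $M_0\le C$. As $s_j<t_1$ for all $j$, we conclude that $\|h(t_1)^{\pm1}\|_\infty\le Ct_1^{-16}$.
\end{proof}

\subsection{Proof of the main result}\label{sec:end}
\begin{proof}[Proof of Theorem \ref{thm:main}]
\ref{Ta} For each $k\ge3$ take the $\zeta_k$-solution from Section \ref{sec:bounds}. By Lemmas \ref{lem:global}, \ref{lem:L8} and \ref{lem:moser}, these solutions satisfy \eqref{eq:B1} and \eqref{eq:B2} with a common $M=C$. Moreover, $\zeta_k\to1$ locally uniformly on $(0,\infty)$, and $[h_0]_k\to h_0$ in $L^1$. Case \ref{II} of Proposition \ref{prop:comp} with $W_n=W$ yields a variational solution with the same $M$.

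\ref{Tb} By \ref{Da}--\ref{Dc} of Definition \ref{def:sol}, a variational solution satisfies \eqref{eq:EI}. By \eqref{eq:B1} and \eqref{eq:B2}, it has the integrability required in Proposition \ref{prop:en}. That proposition gives \eqref{eq:local} and the differential form of \eqref{eq:VI}. The latter can be integrated from $0$, because $\uu$ is continuous at $0$ and
\[
\frac{|\bm\tau(\uu)||\vv-\uu|}h\le C\,\frac{1+|\uu|^3+|\vv|^3}h\in L^1(\Omega_T).
\]

\ref{Tc} This is case \ref{II} of Proposition \ref{prop:comp} with $\zeta_n=1$.
\end{proof}

\subsection{Prescribed coefficients}
The part of the proof which concerns the momentum balance gives a result for the decoupled problem.

\begin{corollary}\label{cor:given}
Assume \ref{H1} and \ref{H3}, let $\uu_0\in L^2$, and let $h,q\in L^2(0,T;H^1)$ be given functions with values in $[1/\Lambda,\Lambda]$. Then there are
\[
\uu\in C([0,T);L^2)\cap\Lw(0,T;\BD)\cap L^3(\Omega_T)\quad\text{and}\quad\Sg\in L^\infty(\Omega_T;\Sy)
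\]
which satisfy \ref{Da}--\ref{Dc} of Definition \ref{def:sol}, as well as \eqref{eq:local} and \eqref{eq:VI}.
\end{corollary}
\begin{proof}
Solve the first equation of \eqref{eq:visc} alone as in Lemma \ref{lem:visc}, with $k\ge\Lambda$. By \eqref{eq:energy}, \eqref{eq:Ru} and Lemma \ref{lem:F}\ref{Fc}, the terms of \eqref{eq:B1} involving $\uu$ are bounded independently of $\delta$. Steps 1 and 4 in the proof of Proposition \ref{prop:comp}, with $h_n=h$ and $q_n=q$, give \ref{Da}--\ref{Dc}. The rest follows as in Theorem \ref{thm:main}\ref{Tb}.
\end{proof}

\begin{remark}
For constant $h$ and $q$, \eqref{eq:VI} is the inequality of \cite[Def.~5.1]{DGH}, with test functions that also lie in $L^3$. Corollary \ref{cor:given} thus gives the existence statement of \cite[Thm.~5.2]{DGH} with the quadratic drag in place of the cut-off one, for all $\uu_0\in L^2$ and bounded forcing. We do not claim the regularity $\partial_t\uu\in L^2(\Omega_T)$ which is proved there for smoother data. Unlike \cite{Sch}, the corollary needs positive coefficients. In return, it requires no condition on $\partial_tm$ and provides a stress which obeys the flow rule.
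\end{remark}

\begin{remark}\label{rem:limits}
Our constants degenerate as $d_h$ or $d_a$ tends to zero, so Theorem \ref{thm:main} says nothing about pure transport of $h$ and $a$. It does not cover the convective term, nor sources which melt the ice completely. Uniqueness for the coupled system remains open.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Ali} N.~D. Alikakos, \emph{$L^p$ bounds of solutions of reaction-diffusion equations}, Comm. Partial Differential Equations 4 (1979), 827--868.
\bibitem{ACD} L.~Ambrosio, A.~Coscia, G.~Dal Maso, \emph{Fine properties of functions with bounded deformation}, Arch. Rational Mech. Anal. 139 (1997), 201--238.
\bibitem{AFP} L.~Ambrosio, N.~Fusco, D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.
\bibitem{Anz} G.~Anzellotti, \emph{Pairings between measures and bounded functions and compensated compactness}, Ann. Mat. Pura Appl. 135 (1983), 293--318.
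\bibitem{BLTT} D.~W. Boutros, X.~Liu, M.~Thomas, E.~S. Titi, \emph{A mathematical study of an elastic-viscous-plastic sea-ice model with the Kelvin--Voigt rheology}, arXiv:2604.26295.
\bibitem{Bra} F.~Brandt, \emph{Well-posedness of Hibler's parabolic-hyperbolic sea ice model}, arXiv:2405.20198.
\bibitem{BDHH} F.~Brandt, K.~Disser, R.~Haller-Dintelmann, M.~Hieber, \emph{Rigorous analysis and dynamics of Hibler's sea ice model}, J. Nonlinear Sci. 32 (2022); arXiv:2104.01336.
\bibitem{BE} H.~Brezis, I.~Ekeland, \emph{Un principe variationnel associ\'e \`a certaines \'equations paraboliques}, C. R. Acad. Sci. Paris S\'er. A 282 (1976), 971--974 and 1197--1198.
\bibitem{DGH} R.~Denk, F.~Gmeineder, M.~Hieber, \emph{On the singular limit in Hibler's sea ice model}, arXiv:2511.09327.
\bibitem{DD} S.~Dingel, K.~Disser, \emph{Global existence and uniqueness for Hibler's visco-plastic sea-ice model}, arXiv:2508.16537.
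\bibitem{EG} L.~C. Evans, R.~F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.
\bibitem{FMM} E.~Fabes, O.~Mendez, M.~Mitrea, \emph{Boundary layers on Sobolev--Besov spaces and Poisson's equation for the Laplacian in Lipschitz domains}, J. Funct. Anal. 159 (1998), 323--368.
\bibitem{Hib} W.~D. Hibler III, \emph{A dynamic thermodynamic sea ice model}, J. Phys. Oceanogr. 9 (1979), 815--846.
\bibitem{KT} R.~Kohn, R.~Temam, \emph{Dual spaces of stresses and strains, with applications to Hencky plasticity}, Appl. Math. Optim. 10 (1983), 1--35.
\bibitem{KS} V.~F. Kovalenko, Yu.~A. Semenov, \emph{$C_0$-semigroups in $L^p(\R^d)$ and $\hat C(\R^d)$ spaces generated by the differential expression $\Delta+b\cdot\nabla$}, Theory Probab. Appl. 35 (1990), 443--453.
\bibitem{LT} A.~Lichnewsky, R.~Temam, \emph{Pseudosolutions of the time-dependent minimal surface problem}, J. Differential Equations 30 (1978), 340--364.
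\bibitem{LS} J.-L. Lions, G.~Stampacchia, \emph{Variational inequalities}, Comm. Pure Appl. Math. 20 (1967), 493--519.
\bibitem{LTT} X.~Liu, M.~Thomas, E.~S. Titi, \emph{Well-posedness of Hibler's dynamical sea-ice model}, J. Nonlinear Sci. 32 (2022); arXiv:2104.09264.
\bibitem{LTT2} X.~Liu, M.~Thomas, E.~S. Titi, \emph{Plastic limit of a viscoplastic Burgers equation -- A toy model for sea-ice dynamics}, arXiv:2601.06489.
\bibitem{Mos} J.~Moser, \emph{A Harnack inequality for parabolic differential equations}, Comm. Pure Appl. Math. 17 (1964), 101--134.
\bibitem{Sav} G.~Savar\'e, \emph{Regularity results for elliptic equations in Lipschitz domains}, J. Funct. Anal. 152 (1998), 176--201.
\bibitem{Sch} H.~Schneider, \emph{Weak solutions for the unregularised Hibler momentum equation with degenerate coefficients}, arXiv:2609.12925.
\bibitem{Tem} R.~Temam, \emph{Mathematical Problems in Plasticity}, Gauthier-Villars, 1985.
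\end{thebibliography}

\end{document}
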